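\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pv}{\operatorname{p.v.}}
\title{An entropy formula and sharp bounds for hook walks on continual Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Romik proved that the limiting points of the two hook walks on a continual
Young diagram $\omega$ have explicit densities, provided that $\omega$ is
piecewise smooth and $\sup|\omega'|<1$. We find the exact condition on the
distribution of $|\omega'|$ under which this conclusion holds, with no
smoothness assumed. For every distribution of $|\omega'|$ we determine the
largest possible singular mass of the limiting law and, up to an absolute
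constant, the largest probability that it can give to a set of prescribed
length. The proofs rest on an identity, valid for all diagrams, which expresses
the relative entropy of two transition measures through the slopes of their
diagrams. It also gives a formula for the transition measure of an arbitrary
Borel set, including the singular continuous part.
\end{abstract}

\section*{1. Introduction}

When a Young diagram is drawn with its sides at angles $\pm\pi/4$, its boundary
is the graph of a function of slope $\pm1$. A \emph{continual} Young diagram is
obtained by allowing any 1-Lipschitz function $\omega$ on an interval $[a,b]$.

The two hook walks of Greene, Nijenhuis and Wilf (1979, 1984) make sense on
such a diagram, and each converges to a random point of the graph. The laws of
the abscissas of these points are the exterior and interior \emph{transition
measures}. Kerov (1993, 1998) studied the exterior measure and conjectured a
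formula for the density of its absolutely continuous part. Romik (2004) proved
that both measures are absolutely continuous, and computed their densities, when
$\omega$ is piecewise $C^2$ with bounded second derivative and
$\sup|\omega'|<1$.

In this paper we determine how steep a diagram may be for Romik's conclusion to
remain true. It holds for every diagram such that
\begin{equation}\label{crit}
\int_0^1 \log\big|\{x\in[a,b]:|\omega'(x)|\ge1-\epsilon\}\big|\,d\epsilon=-\infty ,
\end{equation}
where $|\cdot|$ denotes Lebesgue measure. No weaker condition on the
distribution of $|\omega'|$ suffices. Indeed, if (\ref{crit}) fails, the values
of $|\omega'|$ can be rearranged and given signs so that any prescribed singular
measure is absolutely continuous with respect to the exterior transition measure.

The result is quantitative. Let $\kappa$ be the nondecreasing rearrangement of
$1-|\omega'|$. We show that the exterior measure of every Borel set
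$E\subset[a,b]$ is at most
$$2\exp\left(-\frac12\int_{|E|}^{b-a}\frac{\kappa(s)}{s}\,ds\right).$$
This is best possible up to an absolute constant, for each $\kappa$ and each
value of $|E|$. For $|E|=0$ we find the exact maximum, and there are parallel
results for the interior walk. All of this is deduced from a formula for the
relative entropy of two transition measures, which needs no hypothesis on the
diagrams.

Romik's theorem makes two assertions, and their status is different. The first
is the value of the density of the absolutely continuous part. This value is
correct for every diagram, as Kerov conjectured. That fact follows directly from
the exponential representation of Aronszajn and Donoghue (1956) and classical
boundary value theory, and we claim no novelty for it (Lemma 1). Boundary values
were also used for this purpose by Faraut and Fourati (2016). The convex case is
due to Cifarelli and Regazzini (1990).

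The second assertion, that there is no singular part, is the one that needs a
hypothesis. When $\|\omega'\|_\infty<1$ it follows without smoothness from the
theorem of Zygmund (1929) on exponential integrability of conjugate functions.
The closest results for steeper diagrams come from spectral theory, where
$(1+\omega')/2$ is known as the Krein function. The atoms are characterized in
Martin and Putinar (1989). Poltoratski (1996) compares the singular parts of two
measures through singular integrals of their Krein functions, evaluated almost
everywhere with respect to those singular parts. Poltoratski and Remling (2008)
treat reflectionless measures, for which $\omega'=0$ on a given set. They obtain
an exact criterion for atoms and necessary conditions for a singular part;
section 7.3 gives an exact criterion for the whole singular part. Liaw and Treil
(2009) exclude singular spectrum of rank one perturbations by a rearrangement
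condition, which is imposed on a spectral density and not on the Krein function.
A different quantitative question, the dependence of the distribution function
on the diagram, is studied by \'Sniady (2024). To our knowledge, the criterion
(\ref{crit}), the sharp bounds and the entropy formula are new.

Several ideas in the proofs have precedents. Poltoratski and Remling exploit the
freedom to perturb the Krein function where it stays away from its extreme
values, and our inequality (\ref{key}) can be seen as a quantitative form of
that idea. Passing to the limit in an entropy identity by semicontinuity is a
device of Killip and Simon (2003). Lemma 3 is a version of the identities of
Boole (1857) and of Stein and Weiss (1959). The expression
$\log\cos(\pi\omega'/2)$, which enters our formula, also occurs in the
variational problem for random Young tableaux (Sun, 2018).

Section 2 contains the definitions and section 3 the main results. Section 4
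collects the facts about Cauchy transforms that we need. The entropy formula is
proved in section 5, and the bounds and the criterion in section 6. Section 7
gives further consequences.

\section*{2. Definitions}

\paragraph{Continual diagrams.} Fix $a<b$ and put $L=b-a$. A \emph{diagram} is a
1-Lipschitz function $\omega$ on $[a,b]$ with $\omega(a)+\omega(b)=L$, and
${\cal D}[a,b]$ is the set of diagrams. Every measurable function
$[a,b]\to[-1,1]$ is almost everywhere the derivative of exactly one diagram. The
\emph{center} of $\omega$ is $c=a+\omega(a)$, and its \emph{area} is
$A(\omega)=\int_a^b(\omega(x)-|x-c|)\,dx$. The \emph{complement} of $\omega$ is
the diagram $\hat\omega=L-\omega$.

\paragraph{Hook walks and transition measures.} The graph of $\omega$ cuts the
rectangle
$$|x-c|\le y\le\min(\omega(a)+x-a,\ \omega(b)+b-x)$$
into an upper and a lower region. The \emph{exterior walk} starts at the top
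corner. From its current position it draws the two maximal segments in the upper
region with directions $(\pm1,-1)$, and jumps to a uniformly chosen point of
their union. The \emph{interior walk} starts at a uniform point of the lower
region and moves in the same way, with directions $(\pm1,1)$. The laws of the
abscissas of the two limiting points are denoted by $\mu_\omega$ and
$\nu_\omega$. The latter is defined when $A(\omega)>0$. We write
$$\tau_\omega=\tfrac12A(\omega)\,\nu_\omega,$$
with $\tau_\omega=0$ if $A(\omega)=0$.

\paragraph{Flatness.} The \emph{flatness} of $\omega$ is the function
$m=1-|\omega'|$. Given a nondecreasing function $\kappa:(0,L)\to[0,1]$, let
${\cal D}_\kappa$ be the set of diagrams whose flatness has the same
distribution as $\kappa$. Every diagram lies in such a class, and the class is
preserved by $\omega\mapsto\hat\omega$. Put
$$J(\kappa)=\int_0^L\frac{\kappa(s)}{s}\,ds
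=\int_0^1\log\frac{L}{|\{\kappa\le\epsilon\}|}\,d\epsilon .$$
The two expressions agree by Tonelli's theorem. Thus (\ref{crit}) says that
$J(\kappa)=\infty$.

\paragraph{Cauchy transforms.} For a finite measure $\sigma$ on $\R$, put
$G_\sigma(z)=\int (z-u)^{-1}d\sigma(u)$. For real $x$, the symbol $G_\sigma(x)$
means $\lim_{y\downarrow0}G_\sigma(x+iy)$, which exists almost everywhere. We
write ${\cal M}[a,b]$ for the set of probability measures on $[a,b]$. Such a
measure is \emph{carried by} $E$ if $\sigma(E)=1$. The words ``singular'',
``null'' and ``almost everywhere'' refer to Lebesgue measure.

\paragraph{Relative entropy.} For probability measures $\sigma,\mu$, let
$D(\sigma\|\mu)=\int\log\frac{d\sigma}{d\mu}\,d\sigma$ if $\sigma\ll\mu$, and
$D(\sigma\|\mu)=\infty$ otherwise. We use two standard properties (see Dupuis
and Ellis (1997)). First, $D$ is jointly lower semicontinuous under weak
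convergence. Second, $D$ does not increase when both measures are convolved with
the same probability measure.

\section*{3. The main results}

For any diagram, the following functions are defined almost everywhere on
$[a,b]$, the second one when $A(\omega)>0$:
$$g_\omega(x)=\frac{\cos(\pi\omega'(x)/2)}{\pi\sqrt{(x-a)(b-x)}}\,
\exp\left(\frac12\pv\!\int_a^b\frac{\omega'(u)}{u-x}\,du\right),$$
$$h_\omega(x)=\frac{2\cos(\pi\omega'(x)/2)\sqrt{(x-a)(b-x)}}{\pi A(\omega)}\,
\exp\left(-\frac12\pv\!\int_a^b\frac{\omega'(u)}{u-x}\,du\right).$$
Since $\pv\int_a^b\frac{du}{u-x}=\log\frac{b-x}{x-a}$, they coincide with the
expressions in Theorem 1 of Romik (2004) on his class of diagrams.

\paragraph{Theorem 1. The exact range of the density formulas.}
Let $\kappa:(0,L)\to[0,1]$ be nondecreasing.

\medskip\noindent{\bf (1a)} If $J(\kappa)=\infty$, then for every
$\omega\in{\cal D}_\kappa$ both transition measures are absolutely continuous,
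with densities $g_\omega$ and $h_\omega$. In particular
$\int_a^bg_\omega=\int_a^bh_\omega=1$.

\medskip\noindent{\bf (1b)} If $J(\kappa)<\infty$, then for every singular
probability measure $\sigma$ carried by $(a,b)$ there is
$\omega\in{\cal D}_\kappa$ such that $\sigma\ll\mu_\omega$ and
$\sigma\ll\nu_{\hat\omega}$.

\medskip
For Romik's diagrams, $\kappa$ is bounded below by a positive constant. The
function $\kappa(s)=(1+\log(L/s))^{-\delta}$ falls under (1a) for
$0<\delta\le1$ and under (1b) for $\delta>1$.

To state the bounds, define for $0\le t\le L$
$$\Psi_\kappa(t)=\exp\left(-\frac12\int_t^L\kappa(s-t)
\Big(\frac1s-\frac1{2L-s}\Big)ds\right),$$
$$\Phi_\kappa(t)=\frac{L^2}{4}\exp\left(-\int_t^L\frac{\kappa(s-t)}{s}\,ds\right).$$
With $x_0=(a+b)/2$, define $\omega^\sharp,\omega^\flat\in{\cal D}_\kappa$ by
$$(\omega^\sharp)'(x)=-\sgn(x-x_0)\big(1-\kappa(L-2|x-x_0|)\big),$$
$$(\omega^\flat)'(x)=-\sgn(x-x_0)\big(1-\kappa(2|x-x_0|)\big).$$
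The first is concave and steepest at the endpoints. The second is steepest at
its central peak. Finally, let
$$E_t^\sharp=[a,a+t/2]\cup[b-t/2,b],\qquad E_t^\flat=[x_0-t/2,x_0+t/2].$$

\paragraph{Theorem 2. Sharp bounds for the transition measures.}
Let $\kappa:(0,L)\to[0,1]$ be nondecreasing.

\medskip\noindent{\bf (2a)} For every $\omega\in{\cal D}_\kappa$ and every Borel
set $E\subset[a,b]$,
$$\mu_\omega(E)\le\Psi_\kappa(|E|),\qquad\tau_\omega(E)\le\Phi_\kappa(|E|).$$

\noindent{\bf (2b)} For null sets both bounds are attained:
$$\mu_{\omega^\sharp}(\{a,b\})=\Psi_\kappa(0),\qquad
\tau_{\omega^\flat}(\{x_0\})=\Phi_\kappa(0).$$

\noindent{\bf (2c)} For every $0<t\le L$,
$$\mu_{\omega^\sharp}(E^\sharp_t)\ge2^{-3/2}\,\Psi_\kappa(t),\qquad
\tau_{\omega^\flat}(E_t^\flat)\ge\tfrac18\,\Phi_\kappa(t).$$

Thus $\Psi_\kappa(0)$ is the largest singular mass of $\mu_\omega$ in the class
${\cal D}_\kappa$. By Lemma 1 below, an equivalent statement is that
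$$1-\Psi_\kappa(0)\le\int_a^bg_\omega(x)\,dx\le1\qquad(\omega\in{\cal D}_\kappa),$$
with equality on the left for $\omega^\sharp$. We do not determine the best
constants for $t>0$.

For $\alpha,\beta\in[0,\pi]$, put
$$\Lambda(\alpha,\beta)=(\beta-\alpha)\cos\alpha
+\sin\alpha\,\log\frac{\sin\alpha}{\sin\beta}.$$
The last term is read as $0$ when $\sin\alpha=0$, and as $+\infty$ when
$\sin\alpha>0=\sin\beta$. So $\Lambda(0,\beta)=\beta$ and
$\Lambda(\pi,\beta)=\pi-\beta$. For $\sigma\in{\cal M}[a,b]$ and
$\omega\in{\cal D}[a,b]$, define angles $\alpha(x),\beta(x)\in[0,\pi]$ by
$$G_\sigma(x)=|G_\sigma(x)|\,e^{-i\alpha(x)},\qquad
\beta(x)=\frac\pi2(1-\omega'(x)),$$
and set
$$I_\omega(\sigma)=\frac1\pi\int_a^b|G_\sigma(x)|\,
\Lambda(\alpha(x),\beta(x))\,dx .$$
The integrand is nonnegative (see section 5). If $\sigma=\mu_\eta$, then Lemma 1
gives $\alpha=\frac\pi2(1-\eta')$ and expresses $|G_\sigma|$ through $\eta'$.
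Hence $I_\omega(\mu_\eta)$ is explicit in the two slopes.

\paragraph{Theorem 3. The entropy formula.} For all $\omega\in{\cal D}[a,b]$ and
$\sigma\in{\cal M}[a,b]$,
$$D(\sigma\|\mu_\omega)=I_\omega(\sigma),$$
where both sides may be infinite.

\paragraph{Theorem 4. The mass of an arbitrary set.} Let
$\omega\in{\cal D}[a,b]$.

\medskip\noindent{\bf (4a)} For every nonempty Borel set $E\subset[a,b]$,
$$\mu_\omega(E)=\max_\sigma\ e^{-I_\omega(\sigma)},$$
$$\tau_\omega(E)=\max_\sigma\
\exp\left(\int\log\big((x-a)(b-x)\big)\,d\sigma(x)-I_{\hat\omega}(\sigma)\right),$$
where $\sigma$ ranges over the probability measures carried by $E$.

\medskip\noindent{\bf (4b)} If $\sigma\in{\cal M}[a,b]$ is singular, then
$$I_\omega(\sigma)=\frac12\int_a^b\big(|G_\sigma(x)|-\omega'(x)G_\sigma(x)\big)\,dx .$$
The measure $\mu_\omega$ is absolutely continuous if and only if this integral
is infinite for every singular $\sigma\in{\cal M}[a,b]$. The measure
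$\tau_\omega$ is absolutely continuous if and only if
$I_{\hat\omega}(\sigma)=\infty$ for every singular $\sigma$ carried by $(a,b)$.

\medskip
For a one-point set, Theorem 4 reduces to the known formula for the atoms,
$$\mu_\omega(\{x\})=\exp\left(-\frac12\int_a^b
\frac{1-\omega'(u)\sgn(u-x)}{|u-x|}\,du\right).$$

\section*{4. Boundary values, duality, and level sets}

We use the following classical facts about a probability measure $\rho$ on $\R$
(see Garnett (1981) for the boundary theory). The absolutely continuous part of
$\rho$ has density $-\frac1\pi\im G_\rho(x)$. The function $G_\rho(x)$ takes any
given value only on a null set. An analytic function $G$ on the upper half-plane
is the Cauchy transform of a probability measure if and only if $\im G\le0$ and
$iYG(iY)\to1$ as $Y\to+\infty$. Finally, if $\rho_n$ are probability measures
and $G_{\rho_n}\to G_\rho$ pointwise on the upper half-plane, then
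$\rho_n\to\rho$ weakly.

\subsection*{4.1. The exterior walk}

The map $\omega\mapsto\mu_\omega$ is a bijection from ${\cal D}[a,b]$ onto
${\cal M}[a,b]$, and
\begin{equation}\label{MK}
G_{\mu_\omega}(z)=\frac1{\sqrt{(z-a)(z-b)}}
\exp\left(\frac12\int_a^b\frac{\omega'(u)}{u-z}\,du\right),\qquad z\notin[a,b],
\end{equation}
where the root behaves like $z$ at infinity. This is due to Kerov (1993). See
also Lemma 1 and Theorem 5 of Romik (2004); his equation (3) becomes (\ref{MK})
when the contribution of the function $|x|$ is integrated out.

Put $\theta_\omega=\frac\pi2(1-\omega')$ on $[a,b]$, $\theta_\omega=\pi$ on
$(-\infty,a)$, and $\theta_\omega=0$ on $(b,\infty)$. Let $P_y$ be the Poisson
kernel of the upper half-plane. From (\ref{MK}) we get
\begin{equation}\label{ratio}
\begin{gathered}
\arg G_{\mu_\omega}(x+iy)=-(P_y*\theta_\omega)(x),\\
G_{\mu_\omega}(z)=G_{\mu_\eta}(z)\exp\left(\frac1\pi\int_a^b
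\frac{\theta_\omega(u)-\theta_\eta(u)}{z-u}\,du\right).
\end{gathered}
\end{equation}

\paragraph{Lemma 1.} For every diagram and almost every $x\in[a,b]$,
$$G_{\mu_\omega}(x)=\frac{e^{-i\theta_\omega(x)}}{\sqrt{(x-a)(b-x)}}
\exp\left(\frac12\pv\!\int_a^b\frac{\omega'(u)}{u-x}\,du\right).$$
The absolutely continuous part of $\mu_\omega$ has density $g_\omega$.

\paragraph{Proof.} Let $z=x+iy$ and $y\downarrow0$ in (\ref{MK}). The root tends
to $i\sqrt{(x-a)(b-x)}$. For almost every $x$, the integral tends to its
principal value plus $i\pi\omega'(x)$. This gives the first claim, and the
second follows by taking imaginary parts. \qed

\subsection*{4.2. The interior walk}

Lemma 2 of Romik (2004) states that, for every diagram,
\begin{equation}\label{int}
1/G_{\mu_\omega}(z)=z-c-G_{\tau_\omega}(z).
\end{equation}
It yields the following duality, which for smooth diagrams can be read off his
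two density formulas.

\paragraph{Lemma 2.} For every diagram,
$d\tau_\omega(x)=(x-a)(b-x)\,d\mu_{\hat\omega}(x)$. If $A(\omega)>0$, the
absolutely continuous part of $\nu_\omega$ has density $h_\omega$.

\paragraph{Proof.} By (\ref{MK}),
$1/G_{\mu_\omega}(z)=(z-a)(z-b)G_{\mu_{\hat\omega}}(z)$. The right side is a
polynomial in $z$ plus
$$\int\frac{(u-a)(u-b)}{z-u}\,d\mu_{\hat\omega}(u).$$
Compare with (\ref{int}) the terms that vanish at infinity. The second claim
then follows from Lemma 1. \qed

\subsection*{4.3. Level sets}

\paragraph{Lemma 3.} Let $\sigma\in{\cal M}[a,b]$ be carried by a Borel set
$E\subset[a,b]$. Then, for every $\lambda>0$,
$$\frac2\lambda-|E|\le\big|\{x\in\R\setminus E:|G_\sigma(x)|>\lambda\}\big|
\le\frac2\lambda .$$

\paragraph{Proof.} Put $r=1/\lambda$ and $F=1/G_\sigma$, so that $F$ maps the
upper half-plane into itself. The function
$$\phi(z)=\arg(F(z)-r)-\arg(F(z)+r)$$
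is harmonic with values in $(0,\pi)$. It is therefore the Poisson integral of
its boundary values. Since $F(z)=z+O(1)$ at infinity, $Y\phi(iY)\to2r$ as
$Y\to\infty$. Monotone convergence in
$$Y\phi(iY)=\frac1\pi\int_\R\frac{Y^2}{x^2+Y^2}\,\phi(x)\,dx$$
gives $\int_\R\phi=2\pi r$.

For almost every $x\notin E$, the value $F(x)$ is real and different from
$\pm r$. At such a point $\phi(x)=\pi$ if $|F(x)|<r$, and $\phi(x)=0$ otherwise.
The contribution of $E$ to $\int\phi$ lies between $0$ and $\pi|E|$. \qed

\section*{5. Calculation of the relative entropy}

We first prove Theorem 3 for measures smoothed by the Poisson kernel, and then
remove the smoothing. Fix $\omega$ and $\sigma$. Write $\mu=\mu_\omega$ and
$\sigma=\mu_\eta$, and put $\alpha=\theta_\eta$ and $\beta=\theta_\omega$. By
Lemma 1, these agree almost everywhere on $[a,b]$ with the angles of section 3.
Off $[a,b]$ we have $\alpha=\beta$.

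We need three properties of $\Lambda$.

\medskip\noindent(i) $\Lambda$ is convex in its second argument, nonnegative, and
zero on the diagonal. This is clear when the first argument is $0$ or $\pi$.
Otherwise, $\Lambda(\alpha,\beta)/\sin\alpha$ is the value at $\beta$ of the
convex function $-\log\sin$ minus its tangent at $\alpha$.

\medskip\noindent(ii) $\Lambda$ is lower semicontinuous on $[0,\pi]^2$. Indeed,
it is a continuous function plus $\sin\alpha\,\log(1/\sin\beta)$, which is a
product of two nonnegative lower semicontinuous functions.

\medskip\noindent(iii) For $n\ge1$, the function
$$\Lambda_n(\alpha,\beta)=\Lambda\big(\alpha,\tfrac1n\alpha+(1-\tfrac1n)\beta\big)$$
is continuous on $[0,\pi]^2$, and $\Lambda_n\le\Lambda$. The inequality follows
from (i). For continuity, note that the sine of the second argument is at least
$\frac1n\sin\alpha$, by concavity. The logarithmic term therefore lies between
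$\sin\alpha\log\sin\alpha$ and $\sin\alpha\log n$, and tends to zero uniformly
as $\sin\alpha\to0$.

\subsection*{5.1. Smoothed measures}

For $y>0$, put $\sigma_y=P_y*\sigma$ and $\alpha_y=P_y*\alpha$, and define
$\mu_y,\beta_y$ in the same way. On the upper half-plane
$G_{\sigma_y}(z)=G_\sigma(z+iy)$, and this function belongs to the Hardy space
$H^2$. By (\ref{ratio}),
$$G_\sigma(x+iy)=R_y(x)e^{-i\alpha_y(x)},\qquad R_y>0,\quad 0<\alpha_y<\pi .$$

\paragraph{Lemma 4.} Let $\gamma:\R\to[0,\pi]$ be measurable, and suppose that
$v=\gamma-\alpha_y$ is integrable. Put
$$K(z)=\frac1\pi\int_\R\frac{v(u)}{z-u}\,du .$$
Then $G_\sigma(z+iy)e^{K(z)}$ is the Cauchy transform of a probability measure
$\rho$ on $\R$, and
$$D(\sigma_y\|\rho)=\frac1\pi\int_\R R_y\,\Lambda(\alpha_y,\gamma)\,dx .$$

\paragraph{Proof.} The imaginary part of $K$ is minus the Poisson integral of
$v$. Hence the argument of $G(z)=G_\sigma(z+iy)e^{K(z)}$ is minus the Poisson
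integral of $\gamma$, and $\im G\le0$. Since $K(iY)\to0$, we also have
$iYG(iY)\to1$. So $G=G_\rho$ for a probability measure $\rho$.

The density of $\sigma_y$, and that of the absolutely continuous part of $\rho$,
are respectively
$$f=\frac1\pi R_y\sin\alpha_y>0,\qquad\tilde f=\frac1\pi R_y\,e^{\re K}\sin\gamma .$$
If $\sin\gamma=0$ on a set of positive measure, both sides of the asserted
identity are infinite. Otherwise $D(\sigma_y\|\rho)=\int f\log(f/\tilde f)$.
Almost everywhere $\im K=-v$, and so
\begin{align*}
\frac1\pi R_y\Lambda(\alpha_y,\gamma)-f\log\frac f{\tilde f}
&=\frac1\pi R_y\big(v\cos\alpha_y+\sin\alpha_y\,\re K\big)\\
&=-\frac1\pi\im\big(G_\sigma(x+iy)K(x)\big).
\end{align*}
The function $v$ is bounded and integrable, hence in $L^2$, and so $K\in H^2$.
The product $G_\sigma(\cdot+iy)K$ is then in $H^1$, and its integral over $\R$
is zero. \qed

\subsection*{5.2. Proof of Theorem 3}

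\paragraph{The first inequality.} Apply Lemma 4 with $\gamma=\beta_y$. Here
$v=P_y*(\beta-\alpha)$ is integrable, and (\ref{ratio}) shows that $\rho=\mu_y$.
Thus
$$\frac1\pi\int_\R R_y\,\Lambda(\alpha_y,\beta_y)\,dx=D(\sigma_y\|\mu_y)
\le D(\sigma\|\mu).$$
As $y\downarrow0$ we have, almost everywhere, $\alpha_y\to\alpha$,
$\beta_y\to\beta$ and $R_y\to|G_\sigma|\in(0,\infty)$. By (i), (ii) and Fatou's
lemma,
$$I_\omega(\sigma)\le D(\sigma\|\mu).$$

\paragraph{The reverse inequality.} Let
$$B_n=\Big\{x\in[a,b]:\sup_{0<y\le1}R_y(x)\le n\Big\}.$$
These sets increase to a subset of $[a,b]$ of full measure. Apply Lemma 4 with
$$\gamma=\alpha_y+v_{n,y},\qquad
v_{n,y}=(1-\tfrac1n)\,(\beta-\alpha_y)\,{\bf 1}_{B_n},$$
and call the resulting measure $\rho_{n,y}$. By (iii) and bounded convergence,
$$D(\sigma_y\|\rho_{n,y})=\frac1\pi\int_{B_n}R_y\,\Lambda_n(\alpha_y,\beta)\,dx
\ \xrightarrow[y\downarrow0]{}\
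\frac1\pi\int_{B_n}|G_\sigma|\,\Lambda_n(\alpha,\beta)\,dx\le I_\omega(\sigma).$$
We can therefore choose $y_n\to0$ so that
$D(\sigma_{y_n}\|\rho_{n,y_n})\le I_\omega(\sigma)+1/n$.

The functions $v_{n,y_n}$ are uniformly bounded, vanish off $[a,b]$, and tend to
$\beta-\alpha$ almost everywhere. By (\ref{ratio}), the Cauchy transforms of
$\rho_{n,y_n}$ tend pointwise to $G_\mu$. Hence $\rho_{n,y_n}\to\mu$ weakly.
Since also $\sigma_{y_n}\to\sigma$ weakly, lower semicontinuity gives
$D(\sigma\|\mu)\le I_\omega(\sigma)$. \qed

\subsection*{5.3. Proof of Theorem 4}

Let $w\ge0$ be bounded and measurable, and let $\sigma$ be carried by $E$.
Jensen's inequality gives
$$\int\log w\,d\sigma-D(\sigma\|\mu)\le\log\int_Ew\,d\mu .$$
When $\int_Ew\,d\mu>0$, equality holds for the normalization of
$w{\bf 1}_E\,\mu$. Take first $w=1$ and $\mu=\mu_\omega$, and then
$w=(x-a)(b-x)$ and $\mu=\mu_{\hat\omega}$. Theorem 3 and Lemma 2 now give (4a).

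Wherever $G_\sigma(x)$ is real and nonzero, $\alpha(x)$ is $0$ or $\pi$, and
\begin{equation}\label{real}
\frac1\pi|G_\sigma|\,\Lambda(\alpha,\beta)
=\frac12\big(|G_\sigma|-\omega'G_\sigma\big)\ge\frac12\,m\,|G_\sigma| .
\end{equation}
For singular $\sigma$ this applies almost everywhere, which proves the formula in
(4b). The criterion for $\mu_\omega$ follows by applying (4a) to null sets. The
criterion for $\tau_\omega$ follows in the same way from Lemma 2, by applying
the first formula of (4a) to $\hat\omega$ and null subsets of $(a,b)$. \qed

\section*{6. Proof of the bounds and of Theorem 1}

If $\sigma$ is carried by $E$, then $G_\sigma$ is real almost everywhere off
$E$. Using (\ref{real}) there, and $\Lambda\ge0$ on $E$, we obtain
\begin{equation}\label{key}
I_\omega(\sigma)\ge\frac12\int_{[a,b]\setminus E}m\,|G_\sigma|\,dx .
\end{equation}
The same bound holds for $I_{\hat\omega}(\sigma)$, since $\hat\omega$ has the
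same flatness as $\omega$.

In sections 6.1--6.3 we take $[a,b]=[-1,1]$, so that $L=2$. This loses nothing:
rescaling leaves the probabilities and $\Psi_\kappa$ unchanged, and divides both
$\tau_\omega$ and $\Phi_\kappa$ by $L^2/4$.

Let $\omega\in{\cal D}_\kappa$, let $\sigma$ be carried by $E\subset[-1,1]$, and
put $t=|E|$. Define
$$N_{\rm in}(\lambda)=|\{x\in[-1,1]\setminus E:|G_\sigma(x)|>\lambda\}|,$$
$$N_{\rm out}(\lambda)=|\{x\notin[-1,1]:|G_\sigma(x)|>\lambda\}|.$$
We write $r=1/\lambda$ throughout. Lemma 3 gives
\begin{equation}\label{inout}
N_{\rm in}(\lambda)\ge2r-t-N_{\rm out}(\lambda).
\end{equation}

Let $Q(s)=\int_0^s\kappa$ for $0\le s\le2$, and $Q(s)=0$ for $s<0$. This
function is nondecreasing and 1-Lipschitz. The integral of $m$ over any subset
of $[-1,1]$ of measure $s$ is at least $Q(s)$. Therefore
\begin{equation}\label{layer}
\int_{[-1,1]\setminus E}m\,|G_\sigma|\,dx\ge\int_0^\infty Q(N_{\rm in}(\lambda))\,d\lambda .
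\end{equation}
Also, for any decreasing function $k\ge0$ on $(0,2)$, Tonelli's theorem gives
\begin{equation}\label{layer2}
\int_0^\infty Q\big(|\{k>\lambda\}|-t\big)\,d\lambda=\int_t^2\kappa(s-t)\,k(s)\,ds .
\end{equation}
It remains to control $N_{\rm out}$. We write $d=\int u\,d\sigma(u)\in[-1,1]$.

\subsection*{6.1. The bound for the exterior walk}

For $x>1$, the function $u\mapsto1/(x-u)$ is convex on $[-1,1]$. Bounding it by
its chord gives $0<G_\sigma(x)\le(x+d)/(x^2-1)$. Hence $G_\sigma(x)>\lambda$
implies
$$x<\tfrac12\Big(r+\sqrt{r^2+4+4dr}\Big),$$
and the right side is at least $1$. The same estimate, with $-d$ in place of
$d$, applies to $|x|$ for $x<-1$. By concavity of the square root,
$$N_{\rm out}(\lambda)\le r-2+\tfrac12\sqrt{r^2+4+4dr}+\tfrac12\sqrt{r^2+4-4dr}
\le r-2+\sqrt{r^2+4}.$$
So (\ref{inout}) gives $N_{\rm in}(\lambda)\ge2+r-\sqrt{r^2+4}-t$.

Put
$$k_0(s)=\frac1s-\frac1{4-s},\qquad\text{so that}\qquad k_0(2-2x)=\frac{x}{1-x^2}.$$
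Solving a quadratic equation shows that $|\{k_0>\lambda\}|=2+r-\sqrt{r^2+4}$.
From (\ref{layer}) and (\ref{layer2}) we conclude that
\begin{equation}\label{extbound}
\frac12\int_{[-1,1]\setminus E}m\,|G_\sigma|\,dx
\ge\frac12\int_t^2\kappa(s-t)\,k_0(s)\,ds=-\log\Psi_\kappa(t).
\end{equation}
Together with (\ref{key}) and (4a), this proves $\mu_\omega(E)\le\Psi_\kappa(t)$.

\subsection*{6.2. The bound for the interior walk}

Put $\ell(\sigma)=-\int\log(1-u^2)\,d\sigma(u)\ge0$. Then (4a) reads
\begin{equation}\label{vartau}
-\log\tau_\omega(E)=\min_\sigma\big(I_{\hat\omega}(\sigma)+\ell(\sigma)\big),
\end{equation}
and we may restrict attention to $\sigma$ with $\ell(\sigma)<\infty$. Tonelli's
theorem gives
\begin{equation}\label{ell}
\ell(\sigma)=\int_1^\infty\Big(|G_\sigma(x)|+|G_\sigma(-x)|-\frac2x\Big)dx .
\end{equation}
Since $\ell(\sigma)$ is finite and $G_\sigma(x)=1/x+O(x^{-2})$ at infinity, the
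function $|G_\sigma(x)|-1/|x|$ is integrable on $\{|x|>1\}$.

By Jensen's inequality, $|G_\sigma(x)|\ge1/|x-d|$ for $|x|>1$. Consequently
$$\Delta(\lambda):=N_{\rm out}(\lambda)-(2r-2)_+\ge0 .$$
For $\epsilon>0$ we have
$$\int_\epsilon^\infty\Delta(\lambda)\,d\lambda
=\int_{|x|>1}\Big[(|G_\sigma(x)|-\epsilon)_+-\Big(\frac1{|x|}-\epsilon\Big)_+\Big]dx .$$
Letting $\epsilon\to0$, dominated convergence and (\ref{ell}) give
$\int_0^\infty\Delta=\ell(\sigma)$.

Now (\ref{inout}) says that $N_{\rm in}(\lambda)\ge\min(2r,2)-t-\Delta(\lambda)$.
Since $Q$ is nondecreasing and 1-Lipschitz,
$$Q(N_{\rm in}(\lambda))\ge Q\big(\min(2r,2)-t\big)-\Delta(\lambda).$$
For $k(s)=2/s$ we have $|\{k>\lambda\}|=\min(2r,2)$. Hence (\ref{key}),
(\ref{layer}) and (\ref{layer2}) yield
$$I_{\hat\omega}(\sigma)\ge\int_t^2\frac{\kappa(s-t)}s\,ds-\frac12\ell(\sigma).$$
Substituting in (\ref{vartau}) proves $\tau_\omega(E)\le\Phi_\kappa(t)$, and
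completes the proof of (2a). \qed

\subsection*{6.3. The extremal diagrams}

We prove (2b) and (2c) by inserting suitable measures $\sigma$ in (4a). First
note that, for $t>0$,
\begin{equation}\label{shift}
0\le\int_t^2\big(\kappa(s)-\kappa(s-t)\big)\frac{ds}s\le\log2 .
\end{equation}
Indeed, $\kappa$ is an average of indicators of intervals $(s_0,2)$. For such an
indicator the integral is at most $\log\big((s_0+t)/\max(s_0,t)\big)\le\log2$.
Inequality (\ref{shift}) also shows that $\Psi_\kappa(t)$ lies between
$\exp(-\frac12\int_t^2\kappa(s)\,ds/s)$ and twice that number. This gives the
form of the bound quoted in the introduction.

\paragraph{The exterior walk.} The case $t=2$ is trivial, so let $0\le t<2$ and
$q=1-t/2$. Let $\sigma=\mu_\eta$, where $\eta'=(\omega^\sharp)'$ on $q<|x|<1$
and $\eta'(x)=-\sgn x$ on $|x|<q$. By (\ref{MK}),
$$G_\sigma(z)=\frac z{\sqrt{(z^2-1)(z^2-q^2)}}
\exp\left(\int_q^1\frac{u\,\eta'(u)}{u^2-z^2}\,du\right).$$
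This function is analytic and real on $(-q,q)$, so $\sigma$ is carried by
$E_t^\sharp$. For $|x|<q$ the exponential is at most $1$, because $\eta'\le0$ on
$(q,1)$.

The integrand of $I_{\omega^\sharp}(\sigma)$ vanishes on $E_t^\sharp$, where the
two slopes agree. On $(-q,q)$ it equals $\frac12m|G_\sigma|$. Thus
$$I_{\omega^\sharp}(\sigma)\le\int_0^q\kappa(2-2x)\,
\frac{x\,dx}{\sqrt{(1-x^2)(q^2-x^2)}} .$$
For $t=0$ the right side is $-\log\Psi_\kappa(0)$. With (4a) and (2a), this
proves the first equality in (2b).

For $t>0$ we use
$$\int_0^q\left(\frac x{\sqrt{(1-x^2)(q^2-x^2)}}-\frac x{1-x^2}\right)dx
=\log(1+q)\le\log2,$$
in which the integrand is nonnegative. Since $\kappa\le1$ and $k_0(s)\le1/s$, it
follows from (\ref{shift}) that
$$I_{\omega^\sharp}(\sigma)\le\frac12\int_t^2\kappa(s)k_0(s)\,ds+\log2
\le-\log\Psi_\kappa(t)+\frac32\log2 .$$
This proves the first inequality in (2c).

\paragraph{The interior walk.} Let $0\le t\le2$ and $q=t/2$, and let $\zeta$ be
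the complement of $\omega^\flat$. Take $\sigma=\mu_\eta$, where $\eta'=\zeta'$
on $|x|<q$ and $\eta'(x)=\sgn x$ on $q<|x|<1$. Then
$$G_\sigma(z)=\frac1{\sqrt{z^2-q^2}}
\exp\left(\int_0^q\frac{u\,\eta'(u)}{u^2-z^2}\,du\right).$$
So $\sigma$ is carried by $E_t^\flat$. Since $\eta'\ge0$ on $(0,q)$, we have
$|G_\sigma(x)|\le(x^2-q^2)^{-1/2}$ for $|x|>q$. As before,
$$I_\zeta(\sigma)=\int_q^1\kappa(2x)\,|G_\sigma(x)|\,dx .$$
Adding (\ref{ell}), we get
$$I_\zeta(\sigma)+\ell(\sigma)\le\int_q^1\frac{\kappa(2x)}x\,dx
+2\int_q^\infty\left(\frac1{\sqrt{x^2-q^2}}-\frac1x\right)dx .$$
For $t=0$ the last integral vanishes, and the right side is
$-\log\Phi_\kappa(0)$. For $t>0$ the last integral equals $\log2$, and by
(\ref{shift}) the right side is at most $-\log\Phi_\kappa(t)+3\log2$. In view of
(\ref{vartau}) and (2a), Theorem 2 is proved. \qed

\subsection*{6.4. Proof of Theorem 1}

We return to a general interval. If $J(\kappa)=\infty$, then
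$\Psi_\kappa(0)=\Phi_\kappa(0)=0$. By (2a), neither $\mu_\omega$ nor
$\tau_\omega$ charges a null set. Moreover $A(\omega)>0$, because a diagram of
area zero has flatness zero. Lemmas 1 and 2 now give (1a).

Suppose that $J(\kappa)<\infty$, and let $\sigma$ be as in (1b). Then $G_\sigma$
is real almost everywhere, and all level sets of $|G_\sigma|$ are null. Hence the
function
$$s(x)=\big|\{u\in[a,b]:|G_\sigma(u)|>|G_\sigma(x)|\}\big|$$
takes Lebesgue measure on $[a,b]$ to Lebesgue measure on $(0,L)$. Lemma 3,
applied with a null set that carries $\sigma$, gives $|G_\sigma(x)|\le2/s(x)$
almost everywhere. Define $\omega\in{\cal D}_\kappa$ by
$$\omega'(x)=\big(1-\kappa(s(x))\big)\sgn G_\sigma(x).$$
By Theorem 3 and (4b),
$$D(\sigma\|\mu_\omega)=\frac12\int_a^b\kappa(s(x))\,|G_\sigma(x)|\,dx\le J(\kappa)<\infty .$$
Thus $\sigma\ll\mu_\omega$. Since $\sigma$ is carried by $(a,b)$, Lemma 2 gives
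$\sigma\ll\tau_{\hat\omega}$. In particular $A(\hat\omega)>0$ and
$\sigma\ll\nu_{\hat\omega}$. \qed

\section*{7. Other consequences}

\subsection*{7.1. A local version}

\paragraph{Theorem 5.} Let $\omega\in{\cal D}[a,b]$, let $T\subset[a,b]$ be a
closed interval of positive length, and let $\kappa_T$ be the nondecreasing
rearrangement of the flatness on $T$. Define $\Psi_{\kappa_T}$ and $J(\kappa_T)$
with $|T|$ in place of $L$. Then $\mu_\omega(E)\le\Psi_{\kappa_T}(|E|)$ for every
Borel set $E\subset T$. If $J(\kappa_T)=\infty$, both transition measures are
absolutely continuous on $T$.

\paragraph{Proof.} Restrict the integral in (\ref{key}) to $T\setminus E$.
Inequality (\ref{extbound}) involves only $m$ and $\sigma$, so it can be applied
on $T$. Now use (4a). For the interior measure, apply the result to $\hat\omega$
and use Lemma 2. \qed

\subsection*{7.2. Integrability of the densities}

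\paragraph{Theorem 6.} Suppose that $J(\kappa)=\infty$ and $1<p<\infty$. For
every $\omega\in{\cal D}_\kappa$,
$$\|g_\omega\|_p\le2^{3/2}\|g_{\omega^\sharp}\|_p,\qquad
A(\omega)\|h_\omega\|_p\le8A(\omega^\flat)\|h_{\omega^\flat}\|_p .$$
The densities $g_\omega$ belong to $L^p$ for all $\omega\in{\cal D}_\kappa$ if
and only if $\Psi_\kappa(t)/t\in L^p(0,L)$. The same holds for $h_\omega$, with
$\Phi_\kappa$ in place of $\Psi_\kappa$.

\paragraph{Proof.} Let $g^\downarrow$ denote the nonincreasing rearrangement of
$g$. By Theorem 2,
$$\int_0^tg_\omega^\downarrow\le\Psi_\kappa(t)
\le2^{3/2}\int_0^tg_{\omega^\sharp}^\downarrow\qquad(0<t\le L).$$
The norm inequality follows from the Hardy--Littlewood--P\'olya majorization
theorem. The criterion follows because, by Hardy's inequality, $\|g\|_p$ is
comparable to the $L^p$ norm of $t^{-1}\int_0^tg^\downarrow$ (see Bennett and
Sharpley (1988) for both facts). The interior case is identical. \qed

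\subsection*{7.3. Prescribed flatness and reflectionless measures}

The largest mass of a null set can also be found when the flatness is prescribed
pointwise, and only the signs of the slopes are free.

\paragraph{Theorem 7.} Let $m:[a,b]\to[0,1]$ be measurable, and let
$Z\subset[a,b]$ be a nonempty Borel null set. Then
$$\sup_{\omega:\ |\omega'|=1-m}\mu_\omega(Z)
=\sup_{\sigma:\ \sigma(Z)=1}\exp\left(-\frac12\int_a^bm\,|G_\sigma|\,dx\right),$$
where $\sigma$ ranges over ${\cal M}[a,b]$.

\paragraph{Proof.} The inequality $\le$ follows from (4a) and (\ref{key}).
Conversely, given $\sigma$, take $\omega'=(1-m)\sgn G_\sigma$ and use (4a) and
(4b). \qed

A measure $\mu\in{\cal M}[a,b]$ is called \emph{reflectionless} on a Borel set
$S\subset[a,b]$ if $\re G_\mu=0$ almost everywhere on $S$. By Lemma 1, this means
that its diagram has slope $0$ almost everywhere on $S$.

\paragraph{Theorem 8.} Let $Z\subset[a,b]$ be a Borel null set. There is a
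measure $\mu\in{\cal M}[a,b]$ that is reflectionless on $S$ and has $\mu(Z)>0$ if
and only if
$$\int_S|G_\sigma(x)|\,dx<\infty$$
for some probability measure $\sigma$ carried by $Z$.

\paragraph{Proof.} The diagram of a reflectionless measure has flatness
$m\ge{\bf 1}_S$, so Theorem 7 gives necessity. For sufficiency, apply Theorem 7
with $m={\bf 1}_S$. \qed

For a single point $Z=\{x\}$ the condition is $\int_S|u-x|^{-1}du<\infty$, the
criterion for atoms in Theorem 1.2 of Poltoratski and Remling (2008). Theorem 8
extends it, for compactly supported measures, to singular continuous parts. Such
parts can occur even on Widom sets; see Nazarov, Volberg and Yuditskii (2007)
and Li (2026).

\section*{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

Aronszajn, N., Donoghue, W.F. (1956). On exponential representations of analytic
functions in the upper half-plane with positive imaginary part.
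\textit{J. Analyse Math.} \textbf{5}, 321--388.

Bennett, C., Sharpley, R. (1988). Interpolation of Operators. Academic Press.

Boole, G. (1857). On the comparison of transcendents, with certain applications
to the theory of definite integrals. \textit{Phil. Trans. Roy. Soc. London}
\textbf{147}, 745--803.

Cifarelli, D.M., Regazzini, E. (1990). Distribution functions of means of a
Dirichlet process. \textit{Ann. Statist.} \textbf{18}, 429--442.

Dupuis, P., Ellis, R.S. (1997). A Weak Convergence Approach to the Theory of
Large Deviations. Wiley.

Faraut, J., Fourati, F. (2016). Markov--Krein transform. \textit{Colloq. Math.}
\textbf{144}, 137--156.

Garnett, J.B. (1981). Bounded Analytic Functions. Academic Press.

Greene, C., Nijenhuis, A., Wilf, H. (1979). A probabilistic proof of a formula
for the number of Young tableaux of a given shape. \textit{Adv. Math.}
\textbf{31}, 104--109.

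Greene, C., Nijenhuis, A., Wilf, H. (1984). Another probabilistic method in the
theory of Young tableaux. \textit{J. Combin. Theory Ser. A} \textbf{37},
127--135.

Kerov, S.V. (1993). Transition probabilities for continual Young diagrams and
the Markov moment problem. \textit{Funct. Anal. Appl.} \textbf{27}, 104--117.

Kerov, S.V. (1998). Interlacing measures. \textit{Amer. Math. Soc. Transl.
Ser. 2} \textbf{181}, 35--83.

Killip, R., Simon, B. (2003). Sum rules for Jacobi matrices and their
applications to spectral theory. \textit{Ann. of Math.} \textbf{158}, 253--321.

Li, L. (2026). Reflectionless measures with singular continuous components on
Widom sets. arXiv:2609.27133.

Liaw, C., Treil, S. (2009). Rank one perturbations and singular integral
operators. \textit{J. Funct. Anal.} \textbf{257}, 1947--1975.

Martin, M., Putinar, M. (1989). Lectures on Hyponormal Operators. Birkh\"auser.

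Nazarov, F., Volberg, A., Yuditskii, P. (2007). Reflectionless measures with a
point mass and singular continuous component. arXiv:0711.0948.

Poltoratski, A. (1996). The Krein spectral shift and rank one perturbations of
spectra. arXiv:math/9601206.

Poltoratski, A., Remling, C. (2008). Reflectionless Herglotz functions and
generalized Lyapunov exponents. arXiv:0805.4439.

Romik, D. (2004). Explicit formulas for hook walks on continual Young diagrams.
\textit{Adv. in Appl. Math.} \textbf{32}, 625--654. Statement numbers refer to
the arXiv version of March 2003.

\'Sniady, P. (2024). Modulus of continuity of Kerov transition measure for
continual Young diagrams. arXiv:2405.07091.

Stein, E.M., Weiss, G. (1959). An extension of a theorem of Marcinkiewicz and
some of its applications. \textit{J. Math. Mech.} \textbf{8}, 263--284.

Sun, W. (2018). Dimer model, bead model and standard Young tableaux: finite
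cases and limit shapes. arXiv:1804.03414.

Zygmund, A. (1929). Sur les fonctions conjugu\'ees. \textit{Fund. Math.}
\textbf{13}, 284--303.

\end{document}
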